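\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Tail Conformal Measures of Dyck and Markov--Dyck Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\N}{\mathbb{N}}

\begin{document}
\maketitle

\begin{abstract}
We find all topologically $\sigma$-finite Gibbs measures of an arbitrary potential with summable variation on the Dyck shift, and more generally on the Markov--Dyck shift of a strongly connected graph, with or without neutral letters. All these measures are finite. In the mixing case the one sided shift has one or two ergodic Gibbs probabilities and the two sided shift has two or three, and we give exact criteria for each to exist. For the zero potential the numbers are always one and three. We also show that every Bowen potential has at most two ergodic equilibrium states, and that equilibrium states of potentials with summable variation are Gibbs.
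\end{abstract}

\section{Introduction}

Two points of a subshift are \emph{tail equivalent} if they differ in finitely many coordinates. For a two sided subshift this is the double-tail, or homoclinic, relation. A \emph{holonomy} is a Borel injection $g$, defined on a Borel set, which sends each point to an equivalent one. Given a positive Borel cocycle $\phi$ on the relation, a measure $\nu$ is \emph{conformal} if
\[ \nu(gA)=\int_A\phi(x,gx)\,d\nu(x) \]
for every holonomy $g$ and Borel subset $A$ of its domain. Write $T$ for the shift. The \emph{Gibbs measures} of a potential $f$ with summable variation are the conformal measures of
\[ \phi_f(x,y)=\exp\sum_n\big(f(T^ny)-f(T^nx)\big), \]
see \cite{PS97,M13}. Those of $f=0$ are the tail invariant measures.

Krieger \cite{K74} proved that the Dyck shift has two ergodic measures of maximal entropy. Meyerovitch \cite{M08} classified its tail invariant measures. On the one sided shift there is a single topologically $\sigma$-finite one, up to scaling, and on the two sided shift there are three ergodic probabilities. Matsumoto \cite{Ma07} proved a related uniqueness theorem for KMS states. Later, Meyerovitch \cite[Proposition 6.1]{M13} showed that equilibrium states on the Dyck shift are Gibbs when the potential depends on one coordinate. Krieger's construction has been extended to Motzkin shifts \cite{STY} and to some highly symmetric Markov--Dyck shifts \cite{K18}. For H\"older potentials, Kucherenko, Schmoll and Wolf \cite{KSW} present the Dyck shift as an example to which the uniqueness criteria for coded shifts do not apply.

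Here we extend the classification of \cite{M08} to all potentials with summable variation, to all Markov--Dyck shifts, and, on the two sided shift, to all topologically $\sigma$-finite measures. Let $P_0$, $P_+$ and $P_-$ be the weighted growth rates of the balanced words, of the words with no unmatched closing bracket, and of the words with no unmatched opening bracket. We prove that $\max(P_+,P_-)>P_0$ for every potential. For mixing shifts the results are as follows.

The one sided shift (section \ref{one}) has an ergodic Gibbs probability of one kind exactly when $P_+>P_-$, and of a second kind exactly when a certain series diverges. At least one of them exists. The two sided shift (section \ref{two}) has an ergodic Gibbs probability without drift for every potential, and one more for each of $P_+,P_-$ that exceeds $P_0$. In both cases every topologically $\sigma$-finite Gibbs measure is a linear combination of these. The equilibrium states are identified in section \ref{eq}. An example in section \ref{ex} shows that all the listed possibilities for the number of measures occur, and that the unique ergodicity found in \cite{M08} is lost under arbitrarily small perturbations.

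The proofs in \cite{K74,M08} use maps to full shifts and Catalan numbers, neither of which is adapted to a general potential. We keep from these papers the decomposition by the behaviour of the height, and from \cite{M08} the idea of conditioning on long balanced words and the use of aperiodicity of the bracket types. Using a separate code for each direction of drift appears in \cite{KSW} for $f=0$. The counting in Lemma \ref{ratio} is in the spirit of Kesten's ratio theorem \cite{Ke63}, and Lemma \ref{critical} adapts the tree graph inequality of Aizenman and Newman \cite{AN84}. Parts (a) and (b) of Lemma \ref{gibbs} are a version of Bowen's construction \cite{B74}; for countable alphabets see \cite{MU01,IY12}.

\section{Definition of the Markov--Dyck System}

Let $G$ be a finite strongly connected directed graph with more edges than vertices. Loops and multiple edges are allowed. Each edge $e$ gives an opening bracket $\alpha_e$, regarded as an arrow along $e$, and a closing bracket $\beta_e$, regarded as an arrow in the opposite direction. We also allow finitely many \emph{neutral letters}, each of which is a loop at some vertex. Let $\Gamma$ be the graph whose arrows are all these letters.

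Brackets are matched in the usual way, ignoring indices and neutral letters. A \emph{word} is a finite path in $\Gamma$ in which matched brackets have equal indices. There is an empty word at each vertex. The two sided shift $X$ and the one sided shift $Y$ consist of the sequences all of whose finite segments are words; see \cite{KM11}. One vertex with $m\ge2$ loops gives the $m$-Dyck shift, or a Motzkin shift if there are neutral letters. The excluded case of a cycle gives a subshift of finite type.

\emph{Time} $t$ is the gap just before coordinate $t$, and $[w]_t$ is the cylinder on which $w$ begins at time $t$. The height is defined by $H_0=0$ and $H_{t+1}(x)-H_t(x)=1,-1,0$ according as $x_t$ is opening, closing or neutral. We use four classes of words:
\begin{itemize}
\item $\cL^*$, all words;
\item $\cL^+$, the words with no unmatched $\beta$;
\item $\cL^-$, the words with no unmatched $\alpha$;
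\item $\cL^0=\cL^+\cap\cL^-$, the \emph{balanced} words.
\end{itemize}
Write $\cL^\sigma_n(v,v')$ for the words in $\cL^\sigma$ of length $n$ from $v$ to $v'$. A balanced word is a closed path. A \emph{Dyck word} is a word $\alpha_eu\beta_e$ with $u$ balanced.

Deleting a balanced subword, or inserting one at the appropriate vertex, preserves each class and the endpoints. If $u$ ends where $u'$ begins, and $u\in\cL^-$ or $u'\in\cL^+$, then $uu'$ is a word. The \emph{mirror image} $\bar w$ is obtained by reversing $w$ and exchanging each $\alpha_e$ with $\beta_e$. This operation exchanges $\cL^+$ and $\cL^-$.

Call $(v,v',n)$ \emph{compatible} unless $\Gamma$ is bipartite and the parity of $n$ forbids a path of length $n$ from $v$ to $v'$. Let $q$ be the period of $G$. Fix $L$ so large that:
\begin{itemize}
\item[(G1)] $\cL^+_n(v,v')\neq\emptyset$ for all compatible $(v,v',n)$ with $n\ge L$.
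\item[(G2)] Any two vertices are joined by a path in $G$ of length at most $L$. If a path in $G$ has length $L$ or $L+q$, then at least two paths of length $L$ have the same endpoints.
\end{itemize}
Condition (G2) holds for large $L$ by the Perron--Frobenius theorem, since $G$ is not a cycle. For (G1), follow a path of $G$ and pad with words $\alpha_e\beta_e$. If $\Gamma$ is not bipartite, a neutral letter or an odd cycle of $G$ corrects the parity.

We fix one word in each of the sets in (G1) and call it a \emph{connector}. Put $d=1$ if there are neutral letters and $d=2$ otherwise. Every vertex carries balanced words of each even length, and of each length $n\ge2L$ in $d\N$.

The shifts are mixing exactly when $\Gamma$ is not bipartite. If $\Gamma$ is bipartite, each shift splits into two open and closed halves according to the side of the vertex at time $0$. The halves are tail invariant and are exchanged by $T$. \emph{In that case, from section \ref{windows} to section \ref{noother}, $X$ and $Y$ stand for one fixed half.} We then consider only cylinders in that half, and restrict to it the measures that we construct.

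\subsection{Weights and Cocycles}

We write $A\lesssim B$ for $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. The constant may depend on the graph, the weight and the cocycle, and on a parameter or a measure once these are fixed. It never depends on words, lengths, positions or points.

A \emph{weight} is a positive function $W$ on words, equal to $1$ on empty words, with $W(uu')\asymp W(u)W(u')$ whenever $uu'$ is a word. A Borel cocycle $\phi$ is \emph{regular} for $W$ if
\[ \phi(x,y)\asymp W(y_I)/W(x_I) \]
whenever $x$ and $y$ agree outside the finite interval $I$. On $Y$ we only require this for initial intervals.

A continuous $f$ is a \emph{Bowen potential} if $S_nf=\sum_{i<n}f\circ T^i$ has oscillation bounded independently of $n$ on the cylinders $[w]_0$ with $|w|=n$. Then $W(w)=\exp\sup_{[w]_0}S_{|w|}f$ is a weight. The cocycle $\phi_f$ is regular for it whenever its defining series converge. This covers all Bowen potentials on $Y$, and all potentials with summable variation on $X$.

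From now on fix a weight $W$ and a regular cocycle $\phi$. Let $Z^\sigma_n(v,v')$ be the total weight of $\cL^\sigma_n(v,v')$, and put
\[ Z_n^\sigma=\sum_{v,v'}Z_n^\sigma(v,v'),\qquad P_\sigma=\limsup_n\frac1n\log Z_n^\sigma,\qquad z_\sigma=e^{-P_\sigma}. \]
Clearly $0<z_\pm\le z_0<\infty$.

\subsection{Counting Words}

\begin{lemma}\label{ratio}
There is $n_0$ such that the following hold for $n\ge n_0$.
\begin{itemize}
\item[(a)] If $\sigma\in\{+,-,*\}$ and $(v,v',n)$ is compatible, then $Z^\sigma_n(v,v')\asymp Z^\sigma_n\asymp Z^\sigma_{n+1}$.
\item[(b)] If $n\in d\N$, then $Z^0_n(v,v)\asymp Z^0_n\asymp Z^0_{n+d}$.
\end{itemize}
Moreover, $Z_n^\pm Z_{n'}^\pm\lesssim Z^\pm_{n+n'}$ and $Z_n^\pm\lesssim z_\pm^{-n}$ for all $n,n'$.
\end{lemma}
\begin{proof}
For $\sigma\in\{+,*\}$, deleting the last letter and appending an $\alpha$ show that $Z_n^\sigma\asymp Z^\sigma_{n+1}$. Given $w\in\cL^\sigma$ of length $n-2L-1$, choose connectors $c,c'$ with lengths $L$ and $L+1$, in some order, so that $cwc'$ (for $\sigma=+$) or $\bar cwc'$ (for $\sigma=*$) runs from $v$ to $v'$. This gives $Z_n^\sigma(v,v')\gtrsim Z^\sigma_{n-2L-1}$. The case $\sigma=-$ is the mirror image, so (a) holds. The last assertion follows from (a) by concatenation and Fekete's lemma.

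For (b), view a balanced word of length $n$ as a forest. Its nodes are the matched pairs and the neutral letters, ordered by nesting, and there are at least $n/2$ of them. A \emph{chain} is a sequence of $L+q$ matched pairs, each after the first being the only child of the preceding one. Descend from any node through only children. Either the node begins a chain, or we reach a leaf or a branching node in fewer than $L+q$ steps. There are no more branching nodes than leaves. Hence the number of leaves and chains together is $\gtrsim n$.

Now delete a leaf, or replace the path of indices along a chain by a path of length $L$ with the same endpoints. The result is balanced, has comparable weight, and has length $n-1$, $n-2$ or $n-2q$. Each result arises in $\lesssim n$ ways. Therefore
\[ Z^0_n\lesssim Z^0_{n-1}+Z^0_{n-2}+Z^0_{n-2q}. \]
Thus $M_n=\max_{0\le i<2q}Z^0_{n-i}$ satisfies $M_n\lesssim M_{n-1}$, and so $Z_n^0\lesssim M_{n-2L-2}$. For $n\in d\N$, appending a balanced word shows that each term of $M_{n-2L-2}$ is $\lesssim Z^0_{n-d}$. Hence $Z^0_n\lesssim Z^0_{n-d}$. Conversely, appending a balanced word and iterating this inequality gives $Z^0_{n-d}\lesssim Z^0_{n+2L}\lesssim Z^0_n$.

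Finally, the words $cw\bar c$, with $c$ a connector from $v$ of length $L$ or $L+1$ and with $\alpha_e\beta_e$ appended if necessary, give $Z_n^0(v,v)\gtrsim Z^0_{n-2L-2}$.
\end{proof}

\begin{lemma}\label{critical}
$\sum_nZ_n^0z_0^n<\infty$ and $\sum_nnZ^0_nz_0^n=\infty$.
\end{lemma}
\begin{proof}
Let $\Delta_v(z)=\sum W(w)z^{|w|}$, summed over the Dyck words at $v$. Distinct sequences of such words have distinct balanced concatenations. So there is $K$, independent of $z$, such that $\sum_k(\Delta_v(z)/K)^k\le\sum_nZ^0_nz^n$. For $z<z_0$ this forces $\Delta_v(z)<K$. Every balanced word is the interior of a Dyck word, so $z^2\sum_nZ_n^0z^n$ is bounded for $z<z_0$. This proves the first claim.

Put $S_N(z)=\sum_{n\le N}(n+1)Z_n^0z^n$. It counts balanced words with one marked time. Consider a balanced word $w$ with two marked times $t_1\le t_2$. Let $t$ be the first time at which the height attains its minimum $h$ on $[t_1,t_2]$. Let $s\le t_1$ be the last time and $s'\ge t_2$ the first time with height $h$. Then $w_{[s,t)}$, $w_{[t,s')}$, and the word left when both are deleted are balanced. Mark them at $t_1$, $t_2$ and the place of deletion. These three marked words determine $(w,t_1,t_2)$, and the product of their weights is comparable to $W(w)$. Hence
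\[ zS_N'(z)\le C\,S_N(z)^3, \]
with $C$ independent of $N$ and $z$. For $z\ge z_0$ it follows that
\[ S_N(z)^{-2}\ge S_N(z_0)^{-2}-2C(z-z_0)/z_0 . \]
If $S_N(z_0)$ were bounded in $N$, then so would be $S_N(z)$ for some $z>z_0$. This contradicts the definition of $z_0$.
\end{proof}

\subsection{Blocks}

For $\sigma=+,-,0$ respectively, a \emph{$\sigma$-block} with index $e$ is a word $\alpha_eu$, a word $u\beta_e$, or a pair of words $(\alpha_eu,u'\beta_e)$, where $u$ and $u'$ are balanced. A \emph{block path} is a sequence $g=(g_1,\dots,g_k)$ of $\sigma$-blocks whose indices form a path in $G$. It spells the word
\[ g_1\cdots g_k\quad(\sigma=+),\qquad g_k\cdots g_1\quad(\sigma=-),\qquad g_1'\cdots g_k'g_k''\cdots g_1''\quad(\sigma=0), \]
where in the last case $g_i=(g_i',g_i'')$. If this word is $w$, put $V_z(g)=W(w)z^{|w|}$. Then $V_z(g\tilde g)\asymp V_z(g)V_z(\tilde g)$ whenever $g\tilde g$ is a block path.

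Let $A_k^\sigma(z)$ be the sum of $V_z$ over the paths of $k$ blocks, with $A^\sigma_0=1$. For a path $\pi$ in $G$, let $B^\sigma(\pi)$ be the sum over the block paths with indices $\pi$. By Lemma \ref{critical} these sums are finite for $z\le z_0$.

\begin{lemma}\label{gibbs}
Let $\sigma\in\{+,-,0\}$ and $0<z\le z_0$.
\begin{itemize}
\item[(a)] $A_k^\sigma(z)\asymp e^{kp_\sigma(z)}$, where $p_\sigma$ is continuous and strictly increasing on $(0,z_0]$. The same estimate holds if the initial vertex, or the terminal vertex, is prescribed.
\item[(b)] There is a stationary ergodic probability $m_{\sigma,z}$ on bi-infinite block paths such that $m_{\sigma,z}[g_1,\dots,g_k]\asymp V_z(g)e^{-kp_\sigma(z)}$.
\item[(c)] There is $\theta<1$ such that $B^\sigma(\pi)\lesssim\theta^kA^\sigma_k(z)$ for all $\pi$ of length $k$.
\end{itemize}
\end{lemma}
\begin{proof}
We drop $\sigma$ and $z$, and indicate prescribed endpoints as for $Z$.

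(a) Clearly $A_{k+l}\lesssim A_kA_l$. Any block path can be continued to $v$ by at most $L$ blocks with empty balanced parts. So
\[ A_k\lesssim\sum_{i\le L}A_{k+i}(\cdot,v)\lesssim A_k(\cdot,v), \]
where the second inequality comes from removing the first $i$ blocks. Likewise $A_k\lesssim A_k(v,\cdot)$. Hence $A_{k+l}\asymp A_kA_l$, and Fekete's lemma gives $A_k\asymp e^{kp}$.

The constants are uniform for $z$ in compact subsets of $(0,z_0]$. So $p$ is a locally uniform limit of the continuous functions $\frac1k\log A_k$. Blocks have positive length, so $p(z')\ge p(z)+\log(z'/z)$ for $z'>z$.

(b) Normalize $V_z$ on the paths of $n$ blocks. By (a), the probability of seeing $g$ at any given place is $\asymp V_z(g)e^{-kp}$. Average over the places and take a subsequential limit as $n\to\infty$. The bound is summable over $g$, so no mass is lost, and we obtain a stationary probability $m$ with the stated estimate.

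Continuing paths at both ends gives $\sum_{i\le2L}A_{j+i}(v,v')\gtrsim e^{jp}$. So for cylinders $E,F$, the lower limit of the Ces\`aro averages of $m(E\cap T^{-j}F)$ is $\gtrsim m(E)m(F)$. This extends to Borel sets by approximation, and ergodicity follows.

(c) We have $B(\pi\pi')\asymp B(\pi)B(\pi')$. Thus $b_k=\max_{|\pi|=k}B(\pi)/A_k$ satisfies $b_{k+l}\lesssim b_kb_l$. If $|\pi|=jL$, then by (G2) we can alter any one of its $j$ segments of length $L$. This gives $j$ distinct paths on which $B\gtrsim B(\pi)$. Hence $b_{jL}\lesssim1/j$, and submultiplicativity gives exponential decay.
\end{proof}

\begin{lemma}\label{pressure}
We have $p_0(z_0)=0$ and $\min(z_+,z_-)<z_0$. For $\sigma\in\{+,-\}$ we have $p_\sigma(z_\sigma)\le0$, and $p_\sigma(z)=0$ if and only if $z=z_\sigma$ and $\sum_nZ_n^\sigma z_\sigma^n=\infty$. If $z_\sigma<z_0$, then $p_\sigma(z_\sigma)=0$.
\end{lemma}
\begin{proof}
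Nonempty paths of $0$-blocks correspond bijectively to Dyck words with a marked interior time. So
\[ \sum_{k\ge1}A_k^0(z)\asymp\sum_n(n+1)Z_n^0z^n . \]
This is finite for $z<z_0$ and, by Lemma \ref{critical}, infinite at $z_0$. Continuity gives $p_0(z_0)=0$.

A word in $\cL^+$ is uniquely a balanced word followed by $+$-blocks, and symmetrically for $\cL^-$. Hence $\sum_nZ^\pm_nz^n\asymp\sum_kA_k^\pm(z)$ for $z\le z_0$. This series therefore converges exactly when $p_\pm(z)<0$. As $p_\pm$ is continuous and strictly increasing, the assertions about $p_\pm$ follow, and $z_\pm<z_0$ if and only if $p_\pm(z_0)>0$.

Finally, cutting a word in two gives $B^0(\pi)\asymp B^+(\pi)B^-(\pi)$. By Lemma \ref{gibbs}(c),
\[ A_k^0\asymp\sum_{|\pi|=k}B^+(\pi)B^-(\pi)\lesssim\theta^kA_k^+A_k^- . \]
Thus $p_+(z_0)+p_-(z_0)\ge-\log\theta>0$, and one of the two terms is positive.
\end{proof}

\begin{lemma}\label{sharp}
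If $\sigma\in\{+,-\}$ and $z_\sigma<z_0$, then $Z_n^\sigma\asymp z_\sigma^{-n}$. Moreover $z_*=\min(z_+,z_-)$, and
\[ Z_n^*\asymp\begin{cases}z_*^{-n}&\text{if }z_+\ne z_-,\\ (n+1)z_*^{-n}&\text{if }z_+=z_-.\end{cases} \]
\end{lemma}
\begin{proof}
Take $\sigma=+$ and $z=z_+$, so that $A^+_k(z)\asymp1$. Put $u_j=Z^+_jz^j$, which is bounded by Lemma \ref{ratio}. Let $\tau_i$ be the sum of $V_z$ over the blocks of length at least $i$. Since $z<z_0$, we have $\sum_i\tau_i<\infty$.

Cut a path of $n$ blocks before and after the block containing its $n$-th letter. This gives
\[ 1\asymp A_n^+(z)\lesssim\sum_{i=1}^nu_{n-i}\tau_i . \]
So $\sum_{1\le i\le M}u_{n-i}\gtrsim1$ for a fixed large $M$, and $u_n\gtrsim1$ by Lemma \ref{ratio}. The case $\sigma=-$ is symmetric.

Cutting a word at its first unmatched $\alpha$, if there is one, gives
\[ Z_n^*\asymp Z_n^-+\sum_{k<n}Z_k^-Z^+_{n-k-1}. \]
Now use $Z^\pm_n\lesssim z_\pm^{-n}$. By Lemma \ref{pressure} and the first part, this bound is sharp for each sign at which $\min(z_+,z_-)$ is attained.
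\end{proof}

\subsection{Windows}\label{windows}

Put
\[ Q_t^+=\{H_s\ge H_t\text{ for all }s\ge t\},\qquad Q_t^-=\{H_s\ge H_t\text{ for all }s\le t\}. \]
We divide $X$ into four tail invariant \emph{pieces} and $Y$ into two. The subscript of a piece is its \emph{type}. For a point in a given piece, an interval $[a,b)$ with $a\le0\le b$ is a \emph{window} if the condition in the last column holds.
\[
\begin{array}{c|c|c|l}
\text{piece}&\inf_{t\le0}H_t&\inf_{t\ge0}H_t&\text{window condition}\\ \hline
X_0&-\infty&-\infty&x_{[a,b)}\text{ is balanced}\\
X_+&-\infty&\text{finite}&x\in Q_a^+\cap Q_b^+\\
X_-&\text{finite}&-\infty&x\in Q_a^-\cap Q_b^-\\
X_*&\text{finite}&\text{finite}&x\in Q_a^-\cap Q_b^+\\
Y_-&&-\infty&a=0,\ y\in Q_b^-\\
Y_*&&\text{finite}&a=0,\ y\in Q_b^+
\end{array}
\]
No matched pair has exactly one member in a window. The following properties, for a piece of type $\sigma$, come directly from the definitions.
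\begin{itemize}
\item[(W1)] Every finite interval lies in a window. The union and the intersection of two windows are windows.
\item[(W2)] The word in a window $I$ belongs to $\cL^\sigma$. It can be replaced by any word of $\cL^\sigma$ with the same length and endpoints (on $Y$, the same length and terminal vertex). This \emph{refilling} does not change the piece or the set of windows containing $I$.
\item[(W3)] The word in a window determines which of its subintervals are windows.
\item[(W4)] In any piece other than $X_0$, two equivalent points agree outside a common window.
\end{itemize}
For (W4), choose the endpoints far out. Where the infimum is $-\infty$, take a record minimum low enough for both points. Where it is finite, take a time beyond which the height is never lower.

The \emph{window cylinder} $C(w,a)$ is the set of points of the piece for which $[a,a+|w|)$ is a window containing $w$. Each measure that we find will satisfy, for some $z$,
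\begin{equation}\label{star}
m(C(w,a))\asymp W(w)z^{|w|}\quad\text{for all nonempty window cylinders.}
\end{equation}

We use the ergodic decomposition in the following form \cite{FM77,GS00}: a conformal probability for a Borel cocycle on a countable Borel equivalence relation is an integral of ergodic conformal probabilities for the same cocycle.

\begin{lemma}\label{build}
Fix a piece and a number $z>0$.
\begin{itemize}
\item[(a)] If every ergodic conformal probability on the piece satisfies \eqref{star}, then the piece carries at most one conformal probability.
\item[(b)] Let $m$ be a finite measure on the piece satisfying \eqref{star}. Suppose that, on a tail invariant set of full measure, equivalent points agree outside a common window. Then some conformal probability is $\asymp m$.
\end{itemize}
\end{lemma}
\begin{proof}
Sort the points of a cylinder over an interval $J$ by the smallest window containing $J$ and the word in it. By (W1) and (W3), this writes the part of the cylinder in the piece as a countable disjoint union of window cylinders. So an inequality between finite measures which holds on window cylinders holds on all Borel subsets of the piece.

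In (a), any two ergodic conformal probabilities are therefore equivalent. Their relative density is tail invariant, so they are equal. The ergodic decomposition completes the proof.

For (b), consider the refilling $g:C(w,a)\to C(w',a)$. It maps a window cylinder over a larger window to another one, and multiplies the weight by a factor $\asymp W(w')/W(w)$. By the first paragraph, $m(gA)\asymp m(A)W(w')/W(w)$ for all Borel $A\subset C(w,a)$. Hence $m$ is nonsingular. Off an invariant null set, its Radon--Nikodym cocycle $D$ satisfies $D\asymp\phi$.

Put $c=D/\phi$ and $h(x)=\sup_{y\sim x}c(x,y)$. Then $h\asymp1$, and $h(x)=c(x,x')h(x')$ for $x\sim x'$. So $h\,dm$ is conformal.
\end{proof}

Let $I_N(x)$ be the largest window of $x$ contained in $[-N,N)$. It exists for large $N$ and increases to the whole index set. By (W2), refilling $I_N(x)$ does not change it. Let $\kappa_N(x,\cdot)$ be the probability on these refillings which is proportional to $\phi(x,\cdot)$, and put $\kappa_N=0$ if $I_N(x)$ does not exist. Applying conformality to the refillings gives
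\begin{equation}\label{dlr}
\nu(A\cap\{I_N\text{ exists}\})=\int\kappa_N(x,A)\,d\nu(x)
\end{equation}
for every conformal measure $\nu$ on the piece, finite or not. When $\nu$ is finite, it follows that estimates of $\kappa_N(x,A)$ for large windows pass to $\nu(A)$. By regularity and Lemma \ref{ratio}, $\kappa_N$ gives the refilling of a long window $I$ by $u$ a probability $\asymp W(u)/Z^\sigma_{|I|}$.

Let $w,w'$ be balanced words of lengths $n,n'$, and let $t'\ge t+n+2L$. On $Y$ assume also $t\ge L$. If $I=I_N(x)$ contains a large enough interval, depending on these data, then
\begin{align}
\kappa_N(x,[w]_t)&\asymp W(w)\,Z^\sigma_{|I|-n}/Z^\sigma_{|I|},\label{k1}\\
\kappa_N(x,[w]_t\cap[w']_{t'})&\asymp W(w)W(w')\,Z^\sigma_{|I|-n-n'}/Z^\sigma_{|I|}.\label{k2}
\end{align}
The upper bounds come from deleting $w$ and $w'$. For the lower bound in \eqref{k1}, take any word of $\cL^\sigma$ of length $|I|-n-2L$ with the required endpoints. At time $t-L$ insert $cw\bar c$, where $c$ is the appropriate connector of length $L$. This map is injective, and Lemma \ref{ratio} absorbs the loss of $2L$. For \eqref{k2}, make two such insertions.

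On $Y$, estimate \eqref{k1} also holds for $t=0$ and every $w\in\cL^-$. Indeed, the refillings in question are the words $wu$ with $u\in\cL^\sigma$.

\begin{lemma}\label{finite}
A conformal measure on $X$ or $Y$ which is finite on some nonempty open set is finite.
\end{lemma}
\begin{proof}
The open set contains a cylinder $E=[w]_t$ with $w$ balanced, or, on $Y$, a cylinder $E=[w]_0$ with $w\in\cL^-$. By \eqref{k1} and Lemma \ref{ratio}, there are $c>0$ and an interval $J$ such that $\kappa_N(x,E)\ge c$ whenever $I_N(x)\supset J$. By \eqref{dlr}, in each piece $\nu\{I_N\supset J\}\le\nu(E)/c$. Let $N\to\infty$.
\end{proof}

Recall that a measure is \emph{topologically $\sigma$-finite} if countably many open sets of finite measure cover all but a null set. By Lemma \ref{finite}, such a conformal measure is finite. Plain $\sigma$-finiteness would not suffice, since every equivalence class carries an atomic conformal measure.

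Let $\nu$ be an ergodic conformal probability on a piece of type $\sigma$. Define
\[ \rho_n=\limsup_{N\to\infty}\int Z^\sigma_{|I_N|-n}/Z^\sigma_{|I_N|}\,d\nu, \]
where $n\in d\N$ if $\sigma=0$. The integrand is taken to be zero unless $I_N$ exists and $|I_N|\ge n+n_0$. By Lemma \ref{ratio}, $0<\rho_n<\infty$.

\begin{lemma}\label{param}
There is $z=z(\nu)>0$ with $\rho_n\asymp z^n$. Moreover $\nu([w]_t)\asymp W(w)z^{|w|}$ whenever \eqref{k1} applies to $w$ and $t$.
\end{lemma}
\begin{proof}
By \eqref{dlr}, \eqref{k1} and \eqref{k2},
\[ \nu([w]_t)\asymp W(w)\rho_n,\qquad \nu([w]_t\cap[w']_{t'})\asymp W(w)W(w')\rho_{n+n'}. \]
By ergodicity, the $\sigma$-algebras generated by the coordinates outside $[-N,N)$ decrease to a trivial one. The reverse martingale theorem then gives
\[ \nu([w]_t\cap[w']_{t'})-\nu([w]_t)\nu([w']_{t'})\longrightarrow0\qquad(t'\to\infty). \]
Hence $\rho_{n+n'}\asymp\rho_n\rho_{n'}$ for even $n,n'$. By Fekete's lemma, $\rho_n\asymp z^n$ for even $n$. When odd $n$ are relevant, Lemma \ref{ratio} gives $\rho_{n+1}\asymp\rho_n$.
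\end{proof}

\section{Conformal Measures for the One Sided Shift}\label{one}

\begin{theorem}\label{thm1}
Let $\phi$ be a regular cocycle on $Y$. Every topologically $\sigma$-finite conformal measure is a linear combination of the following ergodic conformal probabilities.
\begin{itemize}
\item[(i)] A measure $\nu_+$, for which $H_t\to+\infty$ almost surely. It exists if and only if $P_+>P_-$.
\item[(ii)] A measure $\nu_-$, for which $\inf_tH_t=-\infty$ almost surely. It exists if and only if $\sum_nZ_n^-e^{-nP_-}=\infty$.
\end{itemize}
The series in (ii) diverges whenever $P_-\ge P_+$. So there are always one or two ergodic conformal probabilities.
\end{theorem}

The last assertion follows from Lemma \ref{pressure}, since $P_-\ge P_+$ implies $z_-<z_0$. The rest follows from Lemma \ref{finite} and the next two lemmas.

\begin{lemma}
If $z_+\ge z_-$, then $Y_*$ carries no conformal probability. If $z_+<z_-$, then it carries exactly one, and for this measure $H_t\to+\infty$ almost surely.
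\end{lemma}
\begin{proof}
The refillings of a window $[0,b)$ which lie in $C(w,0)$ are the words $wu$ with $u\in\cL^+$. So for large $b=|I_N(y)|$,
\[ \kappa_N(y,C(w,0))\asymp W(w)\,Z^+_{b-|w|}/Z^*_b . \]
If $z_+\ge z_-$, this tends to zero by Lemmas \ref{ratio} and \ref{sharp}. Countably many window cylinders cover $Y_*$, so there is no conformal probability.

If $z_+<z_-$, the same expression is $\asymp W(w)z_+^{|w|}$. Then every conformal probability satisfies \eqref{star} with $z=z_+$, and Lemma \ref{build}(a) gives uniqueness.

For existence, note that a point with $H_t\to+\infty$ is uniquely of the form $wg_1g_2\cdots$, with $w\in\cL^-$ and the $g_i$ being $+$-blocks. Give $w$ the mass $W(w)z^{|w|}$, where $z=z_+$. Distribute the blocks according to $m_{+,z}$, restricted to the paths beginning where $w$ ends. The resulting measure is finite because $z<z_-$.

At almost every point of $C(w',0)$, the word $w'$ is followed by a balanced word $u$ and then by an unmatched $\alpha$. For fixed $u$, this says that $w'u=wg_1\cdots g_k$ for specific $w$ and $g_1,\dots,g_k$, with $k\ge0$. Since $p_+(z)=0$, this event has measure $\asymp W(w')W(u)z^{|w'|+|u|}$. Summing over $u$ with Lemma \ref{critical} gives \eqref{star}. Lemma \ref{build}(b) now applies.
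\end{proof}

\begin{lemma}
The set $Y_-$ carries a conformal probability if and only if $\sum_nZ_n^-z_-^n=\infty$. This probability is then unique.
\end{lemma}
\begin{proof}
Let $\nu$ be an ergodic conformal probability on $Y_-$, and let $z=z(\nu)$. By Lemma \ref{param}, $\nu([w]_0)\asymp W(w)z^{|w|}$ for $w\in\cL^-$, which is \eqref{star}.

Cutting after each unmatched $\beta$ writes a point of $Y_-$ uniquely as a sequence of $-$-blocks. So for each $k$, the cylinders of the words spelled by $k$ such blocks partition $Y_-$. Taking $k=1$ shows that $z\le z_0$. Taking all $k$ shows that $A^-_k(z)\asymp1$, that is, $p_-(z)=0$. By Lemma \ref{pressure}, $z=z_-$ and the series diverges. Lemma \ref{build}(a) gives uniqueness.

Conversely, suppose the series diverges, so that $p_-(z_-)=0$. Take the image of $m_{-,z_-}$ under $(g_i)\mapsto g_{-1}g_{-2}\cdots$. For $w\in\cL^-$, the set $C(w,0)$ is the disjoint union of the sets $[wu\beta_e]_0\cap Y_-$ with $u$ balanced. Each $wu\beta_e$ is spelled by a block path. Lemmas \ref{gibbs}(b) and \ref{critical} give \eqref{star}, and Lemma \ref{build}(b) applies.
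\end{proof}

\section{The Two Sided Shift}\label{two}

\begin{theorem}\label{thm2}
Let $\phi$ be a regular cocycle on $X$. Every topologically $\sigma$-finite conformal measure is a linear combination of the following ergodic conformal probabilities.
\begin{itemize}
\item[(i)] A measure $\mu_+$ on $X_+$, which exists if and only if $P_+>P_0$.
\item[(ii)] A measure $\mu_-$ on $X_-$, which exists if and only if $P_->P_0$.
\item[(iii)] A measure $\mu_0$ on $X_0$, which always exists.
\end{itemize}
At least one of $\mu_+,\mu_-$ exists, so there are two or three ergodic conformal probabilities. If $\phi$ is shift invariant and $\Gamma$ is not bipartite, then all of them are shift invariant.
\end{theorem}

By Lemma \ref{finite} it is enough to find the conformal probabilities on each piece. This is done in Lemmas \ref{drift}--\ref{none2}. Statements about $X_-$ follow from those about $X_+$ by taking mirror images. Lemma \ref{pressure} shows that $\max(P_+,P_-)>P_0$. Shift invariance follows from uniqueness on each piece. In the bipartite case the same reasoning shows that $T$ exchanges the corresponding measures on the two halves.

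\subsection{Measures with Drift}

The refillings of a window $[a,b)$ in $X_+$ which lie in $C(w,t)$ are the words $uwu'$ with $u,u'\in\cL^+$. So, for $|w|=n$ and a large window $I_N(x)=[a,b)$,
\begin{equation}\label{k3}
\kappa_N(x,C(w,t))\asymp W(w)\,Z^+_{t-a}Z^+_{b-t-n}/Z^+_{b-a}.
\end{equation}

\begin{lemma}\label{drift}
If $z_+<z_0$, then $X_+$ carries exactly one conformal probability.
\end{lemma}
\begin{proof}
By \eqref{k3} and Lemma \ref{sharp}, every conformal probability on $X_+$ satisfies \eqref{star} with $z=z_+$. This gives uniqueness.

Under $m=m_{+,z_+}$ the mean length $\tau$ of a block is finite, because $z_+<z_0$. Concatenate the blocks and form the usual suspension, with the block length as roof function. This gives an ergodic shift invariant probability $\widehat m_+$, carried by points of type $+$. The blocks of such a point begin at its unmatched $\alpha$'s. The event that the blocks $g_1,\dots,g_k$ occur from a given time on has probability $m[g_1,\dots,g_k]/\tau$.

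Extend the window of $C(w,a)$ to the nearest block boundary strictly before it and the nearest one at or after its end. Up to a null set, this splits $C(w,a)$ into the events that $\alpha_euwu'$ is a run of complete blocks, with $u,u'$ balanced and $w$ beginning at time $a$. Since $p_+(z_+)=0$, summing with Lemma \ref{critical} gives \eqref{star}. Lemma \ref{build}(b) gives a conformal probability $\mu_+\asymp\widehat m_+$.
\end{proof}

\subsection{A Conformal Probability without Drift}

\begin{lemma}\label{third}
The set $X_0$ carries exactly one conformal probability $\mu_0$. For all balanced $w$ and all $t$, it satisfies $\mu_0([w]_t)\asymp W(w)z_0^{|w|}$.
\end{lemma}
\begin{proof}
Let $\nu$ be an ergodic conformal probability on $X_0$, and let $z=z(\nu)$. Summing the estimate of Lemma \ref{param} over the balanced words of length $n$ gives $Z_n^0z^n\lesssim1$. So $z\le z_0$. Every point of $X_0$ has infinitely many windows, so the Borel--Cantelli lemma gives $\sum_n(n+1)Z_n^0z^n=\infty$. So $z\ge z_0$. This proves the estimate and, by Lemma \ref{build}(a), uniqueness.

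For existence, let $\widehat m_0$ be the image of $m_{0,z_0}$ under
\[ (g_i)\longmapsto\cdots g'_{-2}\,g'_{-1}\,.\,g''_{-1}\,g''_{-2}\cdots, \]
where the dot marks time $0$. Since $p_0(z_0)=0$, a Dyck word $w$ placed with time $0$ in its interior has probability $\asymp W(w)z_0^{|w|}$. A window cylinder $C(w,a)$ splits according to the smallest Dyck word $\alpha_euwu'\beta_e$ that encloses the window. Summing with Lemma \ref{critical} gives \eqref{star} with $z=z_0$.

It remains to check the other hypothesis of Lemma \ref{build}(b). Let $x,y\in X_0$ agree outside $[-n,n)$. Let $e_1,e_2,\dots$ be the indices of the $\alpha$'s unmatched within $x_{(-\infty,-n)}$, read from right to left. Let $e_1',e_2',\dots$ be the indices of the $\beta$'s unmatched within $x_{[n,\infty)}$, read from left to right. Put $c(x)=H_n(x)-H_{-n}(x)$.

For large $j$, the $j$-th of these $\alpha$'s is matched in $x$ with the $(j+c(x))$-th of these $\beta$'s, and similarly in $y$. If $c(x)=c(y)$, such a pair bounds a common window. Otherwise $e_j=e'_{j+c(x)}=e'_{j+c(y)}$ for large $j$, so $(e_j)$ is eventually periodic.

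Eventual periodicity of $(e_j)$ does not depend on $n$ and is a tail invariant property. There are countably many eventually periodic sequences. By Lemma \ref{gibbs}(c), each has probability zero as the sequence of indices of $g_{-1},g_{-2},\dots$. So the exceptional set is $\widehat m_0$-null.
\end{proof}

\subsection{No Other Conformal Probabilities}\label{noother}

\begin{lemma}\label{none1}
The set $X_*$ carries no conformal probability.
\end{lemma}
\begin{proof}
On $X_*$ the height attains its minimum, so the sets $Q_t^-\cap Q_t^+$ cover $X_*$. For a large window $I_N(x)=[a,b)$,
\[ \kappa_N(x,Q_t^-\cap Q_t^+)\lesssim\frac{Z^-_{t-a}Z^+_{b-t}}{Z^*_{b-a}}\lesssim\frac{z_-^{-(t-a)}z_+^{-(b-t)}}{Z^*_{b-a}}. \]
By Lemma \ref{sharp}, this tends to zero as $a\to-\infty$ and $b\to\infty$, whether or not $z_+=z_-$. Apply \eqref{dlr}.
\end{proof}

\begin{lemma}\label{none2}
If $z_+=z_0$, then $X_+$ carries no conformal probability.
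\end{lemma}
\begin{proof}
Suppose that $\nu$ is an ergodic one, and let $z=z(\nu)$. By \eqref{k3}, the supermultiplicativity in Lemma \ref{ratio}, and Lemma \ref{param},
\[ \nu(C(w,t))\lesssim W(w)\rho_{|w|}\asymp W(w)z^{|w|}. \]
Choose $t\le0$ with $\nu(Q_t^+)>0$. Every point of $X_+$ lies in $Q^+_s$ for infinitely many $s>0$. Hence
\[ \infty=\sum_{n\ge|t|}\nu(Q_t^+\cap Q^+_{t+n})\lesssim\sum_nZ_n^+z^n, \]
and so $z\ge z_+=z_0$. Lemmas \ref{param} and \ref{third} now give $\nu([w]_s)\gtrsim\mu_0([w]_s)$ for all balanced $w$ and all $s$.

Let $E$ be a cylinder over an interval $J$ containing time $0$. Sort its points by the smallest balanced interval containing $J$, when there is one, and by the word in it. This gives pairwise disjoint balanced cylinders in $E$ which cover $E\cap X_0$. So $\nu(E)\gtrsim\mu_0(E)$. It follows that $\nu\gtrsim\mu_0$, which is impossible because $\nu(X_0)=0$.
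\end{proof}

\subsection{Equilibrium States}\label{eq}

Now $X$ is again the whole shift. Let $f$ be a Bowen potential and $W$ its weight. When $P_\pm>P_0$, the shift invariant measure $\widehat m_\pm$ of Lemma \ref{drift} is defined. Its construction uses only $W$.

\begin{theorem}\label{thm3}
The pressure of $f$ is $P(f)=\max(P_+,P_-)$, and $P(f)>P_0$. The ergodic equilibrium states are exactly the measures $\widehat m_\sigma$ with $\sigma\in\{+,-\}$ and $P_\sigma=P(f)$. In particular there are at most two.

If $f$ has summable variation, then every equilibrium state is Gibbs. If in addition $\Gamma$ is not bipartite, then $h(\mu_0)+\int f\,d\mu_0=P_0$, so the shift invariant Gibbs measure $\mu_0$ is never an equilibrium state.
\end{theorem}
\begin{proof}
By definition $P(f)=P_*$, so the first assertion follows from Lemmas \ref{sharp} and \ref{pressure}. Let $\mu$ be an ergodic shift invariant probability, and put $F(\mu)=h(\mu)+\int f\,d\mu$.

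Suppose first that $\int H_1\,d\mu=0$. Almost surely, the number of unmatched brackets in $x_{[0,n)}$, which is $H_n-2\min_{0\le t\le n}H_t$, is $o(n)$. Fix $\varepsilon>0$. By the Birkhoff and Shannon--McMillan--Breiman theorems, for large $n$ the words of length $n$ with at most $\varepsilon n$ unmatched brackets have total weight at least $e^{n(F(\mu)-\varepsilon)}$.

Adding the missing partners at the two ends makes such a word balanced. This map is at most $(n+1)$-to-one, adds at most $\varepsilon n$ letters, and changes the weight by a factor $e^{O(\varepsilon n)}$. Letting $\varepsilon\to0$ gives $F(\mu)\le P_0$. So $\mu$ is not an equilibrium state.

Suppose next that $\int H_1\,d\mu>0$; negative drift is symmetric. Almost every point is a bi-infinite concatenation of $+$-blocks. Inducing on the event that $x_0$ is an unmatched $\alpha$ gives a stationary ergodic measure $\bar\mu$ on block paths, with finite mean block length $\tau$. The partition into blocks has finite entropy, because there are only exponentially many blocks of each length.

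Let $\mathcal H_k$ be the entropy of $k$ consecutive blocks. By Abramov's formula, $\mathcal H_k\ge k\tau h(\mu)$ and $\mathcal H_k/k\to\tau h(\mu)$. Let $D_k\ge0$ be the relative entropy of $\bar\mu$ with respect to $m=m_{+,z_+}$ on $k$ consecutive blocks. By Lemma \ref{gibbs}(b) and Kac's formula,
\begin{equation}\label{relent}
D_k=-\mathcal H_k+k\tau\Big(P_+-\int f\,d\mu\Big)+kp_+(z_+)+O(1).
\end{equation}
Since $p_+(z_+)\le0$, we obtain $0\le D_k\le k\tau(P_+-F(\mu))+O(1)$.

If $\mu$ is an equilibrium state, it follows that $P_+=P(f)>P_0$ and that $D_k$ is bounded. By stationarity, the densities of $\bar\mu$ with respect to $m$ on the coordinates $[-k,k]$ then form a uniformly integrable martingale. So $\bar\mu\ll m$. By ergodicity $\bar\mu=m$, that is, $\mu=\widehat m_+$. Conversely, if $P_+>P_0$ and $\mu=\widehat m_+$, then $D_k=0$ and $p_+(z_+)=0$. Thus \eqref{relent} gives $F(\widehat m_+)=P_+$. This identifies the ergodic equilibrium states.

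Now let $f$ have summable variation. The Gibbs measure $\mu_\pm$, averaged over the two halves in the bipartite case, is shift invariant and equivalent to the ergodic measure $\widehat m_\pm$. So it equals $\widehat m_\pm$. Every equilibrium state is a convex combination of these measures, and is therefore Gibbs.

Finally, let $\Gamma$ be non-bipartite. Shift invariant sets agree modulo $\mu_0$ with sets depending only on the remote future, so $\mu_0$ is ergodic for $T$. Its drift is zero, because it is carried by $X_0$. Hence $F(\mu_0)\le P_0$.

If $w$ has $j$ unmatched brackets, then at every point of $[w]_0\cap X_0$ it extends to a balanced word by the addition of $j$ brackets and $j$ balanced words. Lemmas \ref{third} and \ref{critical} give
\[ \mu_0([w]_0)\le C^{j+1}W(w)z_0^{|w|}. \]
Typically $j=o(|w|)$, so the Shannon--McMillan--Breiman theorem gives $F(\mu_0)\ge P_0$.
\end{proof}

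\subsection{The Zero Potential and a Perturbation}\label{ex}

For $f=0$, taking mirror images shows that $P_+=P_-$. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} then give the following.

\begin{corollary}
Suppose $\Gamma$ is not bipartite. Up to scaling, $Y$ has exactly one nonzero topologically $\sigma$-finite tail invariant measure, and $X$ has exactly three ergodic ones. All of them are finite. The three probabilities on $X$ are shift invariant, and two of them are the only ergodic measures of maximal entropy.
\end{corollary}

On the $m$-Dyck shift, let $f(x)=\log\lambda$ if $x_0$ is an opening bracket, and $f(x)=0$ otherwise. The series $D(z)=\sum_nZ_n^0z^n$ satisfies $D=1+m\lambda z^2D^2$. Hence $z_0=1/(2\sqrt{m\lambda})$ and $D(z_0)=2$. Also
\[ e^{p_+(z)}=m\lambda zD(z),\qquad e^{p_-(z)}=mzD(z). \]
Solving $p_\pm(z)=0$ gives
\[ P_+=\log(m\lambda+1)\ \text{ for }\lambda\ge1/m,\qquad P_-=\log(m+\lambda)\ \text{ for }\lambda\le m. \]
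Outside these respective ranges, $p_\pm(z_0)<0$ and $P_\pm=P_0$.

So the two sided Dyck shift has three ergodic Gibbs probabilities when $1/m<\lambda<m$, and two otherwise. The one sided Dyck shift has two when $1<\lambda\le m$, and one otherwise. The tail invariant case $\lambda=1$ lies on the boundary of the region of uniqueness.

\end{document}
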